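\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\setlist[itemize,1]{leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Con}{\mathrm{Con}}
\DeclareMathOperator{\dist}{dist}

\title[Quotient codings by compactness and density]
{The descriptive complexity of quotients\\ by compactness and density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 46L05; Secondary 54B20}
\keywords{Borel complexity, Wijsman topology, quotient coding, $C^*$-algebra,
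quasidiagonality}

\begin{document}

\begin{abstract}
We give short proofs of Kania's main theorem on quotient codings and of his
computation of the Borel complexity of properties of separable unital
$C^*$-algebras. The upper bounds rest on compactness of the ideal space and a
Hahn--Banach argument, and need no model theory. All lower bounds above the
first level come from one construction with two dense sets of MF codes. The
same proof shows that quasidiagonality is $\Pi^0_2$-complete, which answers a
question of Kania.
\end{abstract}

\maketitle

\section{Introduction}

If every structure in a class is a quotient $P/K$ of one object $P$, then a
property of these structures is a set of kernels $K$, and one can ask for its
place in the Borel hierarchy. Kania~\cite{Kania} carried out this programme in
the Wijsman topology, which is generated by the quotient norms
\[
 K\longmapsto\|x\|_K:=\dist(x,K)\qquad(x\in P).
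\]
We reprove his Theorems~A and~B in full; his further applications,
Theorems~C--E, are not treated. The first theorem sets up the codings. Our
formulation includes the detailed assertions of
\cite[Main Theorems~3.12 and~4.5, Theorem~3.15]{Kania}, and its terms are
explained in Section~\ref{sec:prelim}.

\begin{theoremA}
Let $P$ be a separable Banach space with countably many continuous operations,
and give its hyperspace an admissible topology.
\begin{enumerate}
\item The admissible kernels form a closed, hence Polish, subspace. Each
function $K\mapsto\|x\|_K$ is upper semicontinuous. For a dense sequence
$(x_n)$, the map $K\mapsto(\|x_n\|_K)_n$ is a Borel injection, and it is
continuous in the Wijsman topology.
\item Stable-existence atoms define open sets, and all countable formulas define
Borel sets. In the Wijsman topology, a prenex formula with $k\ge1$ quantifier
blocks defines a $\Sigma^0_{k+1}$ or $\Pi^0_{k+1}$ set, according as it begins
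with $\exists$ or $\forall$.
\end{enumerate}
Let $T$ be the free algebra on $x_0,x_1,\ldots$ in a variety $\mathcal V$ of
countable finitary signature.
\begin{enumerate}[resume]
\item The space $\Con(T)$ is compact, metrisable and zero-dimensional. Atomic
predicates are clopen, and a prenex first-order sentence with $k\ge1$ blocks
defines a $\Sigma^0_k$ or $\Pi^0_k$ set. The congruences with infinite quotient
form a $G_\delta$ set. The canonical maps $\Theta$ and $\Psi$ between this set
and the space of $\mathcal V$-algebras on $\N$ are continuous and preserve
isomorphism types.
\end{enumerate}
\end{theoremA}

When $P$ is a quotient generator, its kernels code every separable object of the
category, by definition. The second theorem concerns the generator
$C^*_{\max}(F_\infty)$ of the separable unital $C^*$-algebras.

\begin{theoremB}
In the Wijsman ideal space of $A=C^*_{\max}(F_\infty)$, the following properties
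are complete for the classes shown.
\begin{enumerate}
\item $\Pi^0_1$: being commutative, MF or stably finite; having a tracial state;
having a character.
\item $\Sigma^0_2$: being finite-dimensional; having a non-zero
finite-dimensional representation. Hardness holds within the simple AF algebras.
\item $\Pi^0_2$: being AF, nuclear, simple, approximately divisible or
quasidiagonal; property \textup{(SP)}; each of the bounds $\mathrm{RR}\le d$,
$\dim_{\mathrm{nuc}}\le d$, $\mathrm{dr}\le d$ and $\mathrm{tsr}\le d+1$, for
fixed $d\ge0$.
\item $\Sigma^0_3$: finiteness of any one of these four ranks.
\item $\Pi^0_3$: being residually finite-dimensional \textup{(RFD)}. Hardness
holds within the AF algebras.
\end{enumerate}
\end{theoremB}

The ranks are the real rank, nuclear dimension, decomposition rank and
topological stable rank. The entry for quasidiagonality goes beyond
\cite{Kania}, which proves a $\Pi^0_3$ bound and asks whether it is sharp.

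The original proof of Theorem~A is already elementary. We shorten its continuous
half by letting witnesses range over all of $P$, since an arbitrary union of
open sets is open; the discrete half is essentially unchanged. The larger saving
is in Theorem~B. In \cite{Kania}, the upper bounds for nuclearity, nuclear
dimension and decomposition rank are deduced from the definability theorem of
\cite{FHLRTVW}. The lower bounds above the first level use six separate families
of algebras, one of which depends on the Gladdines--van Mill absorber theorem.
Here Lemma~\ref{lem:transport} replaces both the model theory and the separate
perturbation arguments, and Proposition~\ref{prop:switch} supplies all those
lower bounds. The idea behind the proposition is that a code of $M_n$ can be
approximated by codes of any algebra containing $M_n$ unitally. That algebra may
be a UHF algebra, which has every property in (iii), or an algebra which has
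none of them.

Several ingredients have earlier sources. Compactness of the space of
$C^*$-seminorms goes back to Fell~\cite{Fell}, and a compactness argument shows
that simplicity is Borel in \cite{FTT}. Lemma~\ref{lem:transport}(i) is a form of
the continuity of matrix ranges studied by Gerhold and Shalit~\cite{GS}. Eagle,
Goldbring, McNicholl and Miller~\cite{EGMM} prove an effective counterpart by
convex duality and apply it to nuclearity; they also obtain hardness of
amenability by alternating between free and finite groups.
Lemma~\ref{lem:scheme} is the Cantor scheme familiar from Hurewicz's theorem
\cite[\S21]{Kechris}. Genericity of the universal UHF algebra appears, in the
language of forcing, in \cite{Goldbring}, and the $G_\delta$ bound for
quasidiagonality is implicit in the syntactic descriptions of
\cite{FHLRTVW,Goldbring}. From \cite{Kania} we keep the embedding of a limit
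quotient into a sequence algebra, the description of the MF codes as a closure,
the construction of a projection for (SP), and the use of $c_0$-sums at the
third level.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Complete sets}

Hardness refers to continuous reductions from zero-dimensional Polish spaces.
Regard points of $2^\N$ as subsets of $\N$. Then $\{\varnothing\}$ is
$\Pi^0_1$-complete, the family of finite sets is $\Sigma^0_2$-complete, and
\[
 P_3=\{\alpha\in(2^\N)^\N:\alpha_r\text{ is finite for every }r\}
\]
is $\Pi^0_3$-complete; see \cite[\S\S22--23]{Kechris}.

\subsection{Kernels, formulas and congruences}

An \emph{admissible topology} on the non-empty closed subsets of $P$ is Polish,
makes $\{F:F\cap U\ne\varnothing\}$ open for every open $U$, and makes
$\{(x,F):x\in F\}$ closed. The additional subbase condition of \cite{Kania} will
not be needed. The Wijsman topology is an example \cite{Beer}. An
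\emph{admissible kernel} is a closed linear subspace $K$ such that
$\omega(\bar x+\bar h)-\omega(\bar x)\in K$ whenever $\omega$ is an $n$-ary
operation, $\bar x\in P^n$ and $\bar h\in K^n$.

A \emph{norm atom} compares a continuous function of finitely many norms
$\|x\|_K$ with a constant, using one of $<,\le,=,\ge,>$. Now consider a finite
system $\|y_i\|\le M$, $t_l(\bar y)=0$, where $M>0$ and the $t_l$ are terms. It
is \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ such that, in
every $P/K$, a tuple with $\|y_i\|\le M$ and $\|t_l(\bar y)\|<\delta$ lies within
$\varepsilon$ of a solution. A \emph{stable-existence atom} says that a given
stable system has a solution in $P/K$. \emph{Countable formulas} are built from
these two kinds of atoms by Boolean connectives and quantifiers over countable
sets.

The set $\Con(T)$ of congruences carries the topology of $2^{T\times T}$. Fix an
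enumeration of $T$. If $T/S$ is infinite, let $q_S:T\to\N$ number the classes in
order of first appearance, and let $\Theta(S)$ be the resulting copy of $T/S$ on
$\N$. For a $\mathcal V$-algebra $\mathbf B$ on $\N$, let $\Psi(\mathbf B)$ be the
kernel of the surjection $T\to\mathbf B$ given by $x_n\mapsto n$.

\subsection{Facts about \texorpdfstring{$C^*$}{C*}-algebras}

We abbreviate completely positive (contractive) to c.p.\ (c.p.c.). A separable
algebra is MF if it embeds into some $\prod_jM_{k_j}/\bigoplus_jM_{k_j}$;
separable RFD algebras and UHF algebras are examples. Besides textbook material
\cite{BO}, we use three classical facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Let $F$ be finite-dimensional. Every c.p.c.\ order zero map $F\to A/K$
lifts to a c.p.c.\ order zero map $\sigma:F\to A$. The element $\sigma(1)$
commutes with $\sigma(F)$, and $\sigma(y)\sigma(z)=\sigma(1)\sigma(yz)$. See
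\cite{Loring} and \cite[\S1.2]{Winter}.
\item An upper bound on any of the four ranks passes to quotients, finite direct
sums and inductive limits. For $M_n(C([0,1]^k))$ one has
\[
 \mathrm{RR}=\Bigl\lceil\frac{k}{2n-1}\Bigr\rceil,\qquad
 \mathrm{tsr}=\Bigl\lceil\frac{\lfloor k/2\rfloor}{n}\Bigr\rceil+1,\qquad
 \dim_{\mathrm{nuc}}=\mathrm{dr}=k;
\]
see \cite{BE,Rieffel,KW,WZ}. In particular, for $k=2nr$ all four ranks are finite
and at least~$r$.
\item The algebra $C^*_{\max}(F_2)$ is RFD \cite{Choi} and is not nuclear
\cite[\S2.6]{BO}. The algebra $C^*_r(F_2)$ is MF \cite{HT} and is not
quasidiagonal \cite[\S7.1]{BO}.
\end{enumerate}
The statement about $C^*_r(F_2)$ is used only for the new lower bound on
quasidiagonality.

\section{Main theorem for continuous and countable structures}

\begin{proof}[Proof of Theorem~A]
(i) For continuous $g:P^n\to P$, the condition $g(F^n)\subseteq F$ is closed.
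Indeed, suppose that $\bar h\in F^n$ and $g(\bar h)\notin F$. As membership is
closed, some neighbourhood $V$ of $g(\bar h)$ misses every $F'$ near $F$. Choose
open $U_i\ni h_i$ with $g(\prod_iU_i)\subseteq V$. Every $F'$ near $F$ also meets
each $U_i$, and so violates the condition. Admissible kernels are defined by
such conditions, with $g(h,h')=h+\lambda h'$ and
$g(\bar h)=\omega(\bar x+\bar h)-\omega(\bar x)$. Hence they form a closed set.

The inequality $\|x\|_K<r$ says that $K$ meets an open ball, so $\|x\|_K$ is
upper semicontinuous, and thus Borel, in $K$. It is Wijsman-continuous by
definition. The values $\|x_n\|_K$ determine the continuous function
$\|\cdot\|_K$, and therefore its zero set $K$.

(ii) Given a stable system, take $\delta$ corresponding to $\varepsilon=1$. The
system is solvable in $P/K$ exactly when $K$ lies in the open set
\[
 \bigcup_{\bar x\text{ in }P}
 \{K:\|x_i\|_K<M\text{ and }\|t_l(\bar x)\|_K<\delta\text{ for all }i,l\}.
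\]
One direction is stability. For the other, lift a solution to $P$ and multiply
it by a scalar slightly less than $1$. Norm atoms are Borel by (i), so all
countable formulas are Borel. In the Wijsman topology every atom is open or
closed, so quantifier-free formulas are $\Delta^0_2$. The innermost block then
gives a $\Sigma^0_2$ or $\Pi^0_2$ set, and each further block adds one level.

(iii) Each instance of a congruence axiom involves finitely many pairs, so
$\Con(T)$ is closed in $2^{T\times T}$. An atomic predicate is a single
coordinate. Quantifiers over $T/S$ may be taken over the countable set $T$,
which gives the stated ranks. In particular, having at least $n$ classes is
open, and having infinitely many is $G_\delta$.

The number $q_S(a)$ depends only on the restriction of $S$ to $a$ and its
predecessors, so it is locally constant in $S$. An entry $\omega(\bar k)=l$
holds in $\Theta(S)$ if and only if $q_S(\bar a)=\bar k$ and
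$q_S(\omega(\bar a))=l$ for some $\bar a$. This is an open condition, so $\Theta$
is continuous. The evaluation of a term in $\mathbf B$ consults finitely many
table entries, so $\Psi$ is continuous. By construction, $\Theta(S)\cong T/S$
and $T/\Psi(\mathbf B)\cong\mathbf B$.
\end{proof}

Part (iii) includes the codings of groups, abelian groups and rings by normal
subgroups, subgroups and ideals, since these have the same coordinate functions
as the associated congruences.

\section{\texorpdfstring{$C^*$}{C*}-algebras: upper bounds}\label{sec:upper}

Let $u_0,u_1,\ldots$ be the free unitary generators of $A=C^*_{\max}(F_\infty)$,
and fix a countable dense set $D\subseteq A$. The ideal $A$ is an isolated point
and affects none of the assertions, so we work in the space $X$ of proper closed
ideals. A \emph{code} of $B$ is a point $K\in X$ with $A/K\cong B$. Every
non-zero separable unital $C^*$-algebra has a code.

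The map $K\mapsto\|\cdot\|_K$ identifies $X$ with the set of $C^*$-seminorms $p$
on $A$ with $p(1)=1$. This set is closed in $\prod_{a\in A}[0,\|a\|]$, so the
metrisable space $X$ is \emph{compact}.

\subsection{Limits of codes}

If $K_j\to K$ and $\mathcal U$ is a free ultrafilter, then
$a+K\mapsto(a+K_j)_j$ is a unital isometric $*$-homomorphism
\begin{equation}\label{eq:ultra}
 A/K\longrightarrow\prod\nolimits_{\mathcal U}A/K_j.
\end{equation}
Its matrix amplifications are isometric too. Since $\mathcal U$ is arbitrary,
\begin{equation}\label{eq:matrix}
 \|h+M_n(K_j)\|\longrightarrow\|h+M_n(K)\|\qquad(h\in M_n(A)).
\end{equation}

\begin{lemma}\label{lem:spare}
Let $B\ne0$ be separable and unital. The kernel of any unital $*$-homomorphism
$\pi:A\to B$ is a limit of codes of $B$.
\end{lemma}

\begin{proof}
Let $\pi_j:A\to B$ agree with $\pi$ on $u_0,\ldots,u_j$ and send the remaining
generators to unitaries generating $B$. Then $\pi_j$ is onto, and
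$\|\pi_j(a)\|\to\|\pi(a)\|$ for every $a\in A$.
\end{proof}

\begin{proposition}\label{prop:closed}
The classes in Theorem~\textup{B(i)} and the sets $X_n=\{K:\dim A/K\le n\}$ are
closed. The set $Y$ of MF codes is the closure of the set of codes of full
matrix algebras.
\end{proposition}

\begin{proof}
By \eqref{eq:ultra}, a property is closed if it passes to ultraproducts and to
unital subalgebras. This is clear for commutativity and for dimension at most
$n$. For traces and characters, take ultralimits. For stable finiteness, polar
decomposition represents an isometry in $\prod_{\mathcal U}M_n(A/K_j)$ by
isometries, and these are unitaries.

A limit of codes of matrix algebras is MF, by the formula defining
\eqref{eq:ultra}. Conversely, embed $A/K$ into
$\prod_jM_{k_j}/\bigoplus_jM_{k_j}$. After lifting the image of $1$ to
projections and passing to the non-zero corners, we may assume that the
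embedding is unital. Polar decomposition lifts the image of each $u_i$ to a
sequence of unitaries. This gives unital $*$-homomorphisms
$\rho_j:A\to M_{k_j}$ with
\[
 \|a\|_K=\limsup_j\|\rho_j(a)\|
 =\lim_m\lim_n\|(\rho_m\oplus\dots\oplus\rho_n)(a)\|\qquad(a\in A).
\]
By Lemma~\ref{lem:spare}, each $\ker(\rho_m\oplus\dots\oplus\rho_n)$ lies in the
closure of the codes of matrix algebras. Hence so does the iterated limit $K$.
\end{proof}

\subsection{Quantifying over ideals}

\begin{proposition}\label{prop:compact}
The classes in Theorem~\textup{B(ii)} are $F_\sigma$, simplicity is $G_\delta$,
and the RFD class is $\Pi^0_3$.
\end{proposition}

\begin{proof}
The finite-dimensional codes form the set $\bigcup_nX_n$. Let $a$ range over $D$
and $m,n$ over the positive integers. Then $A/K$
\begin{itemize}
\item has a non-zero finite-dimensional representation iff
$\exists n\,[\exists L\in X_n:L\supseteq K]$;
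\item is not simple iff
$\exists a,m\,[\exists L\in X:L\supseteq K,\ \|a\|_L\le\|a\|_K-1/m]$;
\item is RFD iff
$\forall a,m\,\exists n\,[\exists L\in X_n:L\supseteq K,\ \|a\|_L\ge\|a\|_K-1/m]$.
\end{itemize}
The last line holds because a separating family of representations computes the
norm. The relation $L\supseteq K$ means $\|\cdot\|_L\le\|\cdot\|_K$ and is
closed. Each bracket therefore describes the projection of a compact subset of
$X\times X$, which is closed.
\end{proof}

\subsection{Approximation properties}

Fix $K_j\to K$, with quotient maps $q_j:A\to B_j$ and $q:A\to B$. For
$b_j\in B_j$ and $b=q(a)$, write $b_j\to b$ if $\|b_j-q_j(a)\|\to0$. This does not
depend on the choice of $a$, respects the algebraic operations, and implies
$\|b_j\|\to\|b\|$.

\begin{lemma}\label{lem:transport}
Let $F$ be a finite-dimensional $C^*$-algebra.
\begin{enumerate}
\item For every c.p.c.\ map $\psi:B\to F$ there are c.p.c.\ maps
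$\psi_j:B_j\to F$ with $\psi_jq_j\to\psi q$ pointwise.
\item Let $\varphi:F\to B$ be c.p.c., c.p.c.\ order zero, or a unital
$*$-homomorphism. For large $j$ there are maps $\varphi_j:F\to B_j$ of the same
kind such that $\varphi_j(z_j)\to\varphi(z)$ whenever $z_j\to z$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $F=M_n$. Let $f$ be a state of $M_n(B)$, let
$h_1,\ldots,h_r\in M_n(A)$ be self-adjoint, and put
\[
 w=(f(qh_i))_{i\le r},\qquad
 W_j=\{(g(q_jh_i))_{i\le r}:g\text{ a state of }M_n(B_j)\}.
\]
The sets $W_j\subseteq\R^r$ are convex and uniformly bounded. We claim that
$\dist(w,W_j)\to0$. If not, separate $w$ from $W_j$ by unit vectors and pass to a
convergent subsequence of these. We obtain $t\in\R^r$ and $\varepsilon>0$ with
$\langle t,w\rangle\ge\sup_{v\in W_j}\langle t,v\rangle+\varepsilon$ for
infinitely many $j$. Choose $c$ with $h=c1+\sum_it_ih_i\ge0$. For these $j$,
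\[
 \|qh\|\ge f(qh)\ge\|q_jh\|+\varepsilon,
\]
contrary to \eqref{eq:matrix}. This proves the claim, and a diagonal argument
gives states $f_j$ of $M_n(B_j)$ with $f_jq_j\to fq$ pointwise. By scaling, every
positive functional is such a limit of positive functionals.

The formula $\psi(b)_{kl}=f(b\otimes e_{kl})$ is a bijection between c.p.\ maps
$B\to M_n$ and positive functionals on $M_n(B)$ \cite[\S1.5]{BO}. It turns these
approximations into c.p.\ maps $\psi_j$ with $\psi_jq_j\to\psi q$. Finally,
divide $\psi_j$ by $\max\{1,\|\psi_j(1)\|\}$, which tends to $1$.

(ii) In the first case, lift the Choi matrices of $\varphi$ to positive elements.
This gives a c.p.\ lift $\sigma:F\to A$, and we take
$\varphi_j=q_j\sigma/\max\{1,\|q_j\sigma(1)\|\}$. In the second case take
$\varphi_j=q_j\sigma$, with $\sigma$ from (F1). In the third case the same lift
satisfies $q_j\sigma(1)\to1$, so by (F1) the map
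$\varphi_j=(q_j\sigma(1))^{-1}q_j\sigma$ is a unital $*$-homomorphism for large
$j$.
\end{proof}

\begin{proposition}\label{prop:Gdelta}
The classes in Theorem~\textup{B(iii)} are $G_\delta$. Consequently those in
Theorem~\textup{B(iv)} are $\Sigma^0_3$.
\end{proposition}

\begin{proof}
Simplicity has been dealt with. Each of the other properties says that, for
every $\varepsilon>0$, every finite tuple $(b_i)$ in $B$ has a witness of the
following kind. Throughout, $F$ is some finite-dimensional algebra.
\begin{itemize}
\item \emph{$\mathrm{tsr}\le d+1$}, for tuples of length $d+1$: elements $c_i$
with $\|b_i-c_i\|<\varepsilon$ and $\sum_ic_ic_i^*$ invertible. For
$\mathrm{RR}\le d$, replace $b_i$ by its real part and require $c_i=c_i^*$.
\item \emph{Nuclearity}: c.p.c.\ maps $\psi:B\to F$ and $\varphi:F\to B$ with
$\|\varphi\psi(b_i)-b_i\|<\varepsilon$. For $\dim_{\mathrm{nuc}}\le d$, require
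instead that $\varphi$ be c.p.c.\ order zero on each summand of a decomposition
$F=F^{(0)}\oplus\dots\oplus F^{(d)}$. For $\mathrm{dr}\le d$, require both.
\item \emph{Quasidiagonality} \cite{Voiculescu}: a c.p.c.\ map $\psi:B\to F$ with
$\|\psi(b_i)\|>\|b_i\|-\varepsilon$ and
$\|\psi(b_ib_l)-\psi(b_i)\psi(b_l)\|<\varepsilon$.
\item \emph{AF} \cite{Bratteli}: a unital $*$-homomorphism $\varphi:F\to B$ and
elements $z_i\in F$ with $\|b_i-\varphi(z_i)\|<\varepsilon$.
\item \emph{Approximate divisibility}: a unital $*$-homomorphism
$\varphi:F\to B$, where $F$ has no one-dimensional summand, with
$\max_{\|z\|\le1}\|[b_i,\varphi(z)]\|<\varepsilon$.
\item \emph{Property} (SP), for a single element $b$: a projection $p\ne0$ with
$\|p(\|b\|^2-b^*b)p\|<\varepsilon$.
\end{itemize}
Only the last description needs proof. Under (SP), take $p$ in the hereditary
subalgebra generated by $(b^*b-\|b\|^2+\varepsilon/2)_+$. Conversely, let $a\ge0$
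have norm one, and take $p$ for $b=a^{1/2}$ and $\varepsilon=1$. Then $pap$ is
invertible in $pBp$, and $a^{1/2}(pap)^{-1}a^{1/2}$ is a non-zero projection in
$\overline{aBa}$.

The witnessing maps are contractive, or have norm at most $d+1$. By
approximation it therefore suffices to test $\varepsilon=1/m$ and $b_i=a_i+K$
with $a_i\in D$. There are countably many such tests, and we show that each
defines an open set.

Suppose that $K$ has a witness and $K_j\to K$. Move its maps to $B_j$ by
Lemma~\ref{lem:transport}, treating the summands $F^{(l)}$ separately and
regarding a projection as a unital $*$-homomorphism from $\C^2$. For
$\mathrm{dr}$, also divide $\varphi_j$ by $\max\{1,\|\varphi_j(1)\|\}$, which
tends to $1$. Move the $c_i$ by lifting them to $A$, self-adjointly where
required. All the norms involved converge, uniformly for $z$ in the compact unit
ball of $F$. Hence the strict inequalities and the condition $p\ne0$ persist for
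large $j$. So does invertibility: if $s_j\to s$ and $t_j\to s^{-1}$, then
$s_jt_j\to1$ and $t_js_j\to1$. Thus $K_j$ eventually passes the test.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-algebras: sharpness of the bounds}

\subsection{A reduction from two dense sets}

\begin{lemma}\label{lem:scheme}
Let $G$ be a dense $G_\delta$ subset, and $Z$ any dense subset, of a non-empty
compact metric space $Y$. There is a continuous map $f:2^\N\to Y$ which sends
infinite sets into $G$ and finite sets into $Z$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_nU_n$ with $U_n$ open and decreasing. For finite binary words
$s$, choose recursively open balls $V_s$ with centres $z_s\in Z$ and radii at
most $2^{-|s|}$ such that
\[
 z_{s0}=z_s,\qquad \overline{V_{s0}}\subseteq V_s,\qquad
 \overline{V_{s1}}\subseteq V_s\cap U_{|s|}.
\]
This is possible because the non-empty open set $V_s\cap U_{|s|}$ meets $Z$. Let
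$f(x)$ be the unique point of $\bigcap_nV_{x|n}$; the bound on the radii makes
$f$ continuous. If $x$ is finite, the centres are eventually constant, so
$f(x)\in Z$. If $x$ is infinite, then $f(x)\in\bigcap_{n\in x}U_n=G$.
\end{proof}

Call an algebra \emph{good} if it is infinite-dimensional and has all the
properties in Theorem~B(iii), with $d=0$. By Section~\ref{sec:upper}, the good
codes form a $G_\delta$ set. The universal UHF algebra
$\mathcal Q=\bigotimes_nM_n$ is good. A good algebra is simple and
infinite-dimensional, so it has no non-zero finite-dimensional representation.

\begin{proposition}\label{prop:switch}
Let $C_1,C_2,\ldots$ be non-zero separable unital MF algebras. There is a
continuous map $f:2^\N\to X$ such that $A/f(x)$ is good when $x$ is infinite, and
is isomorphic to $M_n(C_n)$ for some $n$ when $x$ is finite.
\end{proposition}

\begin{proof}
In the compact space $Y$ of MF codes, let $G$ consist of the good codes and $Z$
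of the codes of the algebras $M_n(C_n)$. The codes of full matrix algebras are
dense in $Y$ by Proposition~\ref{prop:closed}. Each $M_n$ embeds unitally into
both of the MF algebras $\mathcal Q$ and $M_n(C_n)$. Hence $G$ and $Z$ are dense
in $Y$ by Lemma~\ref{lem:spare}, and Lemma~\ref{lem:scheme} applies.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~B]
Section~\ref{sec:upper} gives all the upper bounds.

(i) By Lemma~\ref{lem:spare}, a code $K_\infty$ of $\C$ is the limit of codes
$K_j$ of the Cuntz algebra $\mathcal O_2$. The algebra $\C$ has all five
properties. The algebra $\mathcal O_2$ has none: it is infinite and traceless,
whereas MF algebras have traces by Proposition~\ref{prop:closed}. Thus
$x\mapsto K_{\min x}$, with $\min\varnothing=\infty$, reduces $\{\varnothing\}$
to each of the five classes.

(ii) Apply Proposition~\ref{prop:switch} with $C_n=\C$. Finite sets give matrix
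algebras and infinite sets give good algebras. All of these are simple and AF.

(iii) Apply Proposition~\ref{prop:switch} with every $C_n$ equal to the RFD
algebra
\[
 C=C^*_{\max}(F_2)\oplus C([0,1]^\N).
\]
This proves hardness of every listed property that fails for all the algebras
$M_n(C)$. These algebras are not simple, and by (F3) they are neither nuclear
nor AF. All four ranks are infinite by (F2). The functions in the second summand
that vanish at the origin form an ideal with no non-zero projection, since the
cube is connected; so (SP) fails. Approximate divisibility would pass to the
quotient $M_n$. But for $z\in M_n$,
\[
 z-z_{11}1=\sum_i[z,e_{i1}]e_{1i},
\]
and a non-trivial projection is at distance $1/2$ from the scalars, so it cannot
almost commute with all the $e_{i1}$. Finally, for quasidiagonality take
$C_n=C^*_r(F_2)$ instead. Since quasidiagonality passes to subalgebras, it fails
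for $M_n(C_n)$ by (F3).

For the last two parts, let $f_0,f_1,\ldots$ be maps given by
Proposition~\ref{prop:switch}. Fix a surjective $*$-homomorphism
$a\mapsto(a_r)_r$ from $A$ onto the separable unital algebra of sequences in $A$
that converge to a scalar. For $\alpha\in(2^\N)^\N$ define $g(\alpha)\in X$ by
\[
 \|a\|_{g(\alpha)}=\sup_r\|a_r\|_{f_r(\alpha_r)}.
\]
The maximum over $r\le R$ is continuous in $\alpha$ and differs from the supremum
by at most $\sup_{r\ge R}\|a_r-a_R\|$. Hence $g$ is continuous. The algebra
$A/g(\alpha)$ is the unitised $c_0$-sum of the algebras $B_r=A/f_r(\alpha_r)$. It
is the inductive limit of the algebras $B_0\oplus\dots\oplus B_r\oplus\C$, and it
has each $B_r$ as an ideal and as a quotient.

(iv) Obtain $f_r$ from $C_n=C([0,1]^{2nr})$, and fix one of the four ranks. By
(F2), the rank of $A/g(\alpha)$ is the supremum of the ranks of the $B_r$. If
$\alpha_r$ is finite, the rank of $B_r$ is finite and at least $r$; otherwise it
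is at most $1$. So $A/g(\alpha)$ has finite rank exactly when only finitely many
$\alpha_r$ are finite. Put $\alpha'_r=\alpha_0\cup\dots\cup\alpha_r$. Then
$\alpha\mapsto g(\alpha')$ continuously reduces the complement of $P_3$ to
finiteness of the rank.

(v) Obtain every $f_r$ from $C_n=\C$, so that $A/g(\alpha)$ is always AF. If
$\alpha\in P_3$, this algebra embeds into a product of matrix algebras and is
RFD. Otherwise some ideal $B_r$ is good, and every finite-dimensional
representation vanishes on it. Thus $g$ reduces $P_3$ to the RFD class.
\end{proof}

\section{Further questions}

Eagle, Goldbring, McNicholl and Miller conjecture that the indices of computable
presentations of nuclear $C^*$-algebras form a $\Pi^0_2$-complete set
\cite{EGMM}. An effective version of Proposition~\ref{prop:switch} for the
algebra $C$ above would prove this. We have not examined whether the choices in
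Lemma~\ref{lem:scheme} can be made computably.

\begin{thebibliography}{99}

\bibitem{Beer} G.~Beer, \emph{A Polish topology for the closed subsets of a
Polish space}, Proc. Amer. Math. Soc. \textbf{113} (1991), 1123--1133.

\bibitem{BE} E.~J. Beggs and D.~E. Evans, \emph{The real rank of algebras of
matrix valued functions}, Internat. J. Math. \textbf{2} (1991), 131--138.

\bibitem{Bratteli} O.~Bratteli, \emph{Inductive limits of finite dimensional
$C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Choi} M.-D. Choi, \emph{The full $C^*$-algebra of the free group on two
generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{EGMM} C.~J. Eagle, I.~Goldbring, T.~H. McNicholl and R.~Miller,
\emph{Effectively nuclear $C^*$-algebras}, arXiv:2611.17446.

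\bibitem{FHLRTVW} I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis,
A.~Vignati and W.~Winter, \emph{Model theory of $C^*$-algebras}, Mem. Amer. Math.
Soc. \textbf{271} (2021), no.~1324.

\bibitem{FTT} I.~Farah, A.~S. Toms and A.~T\"ornquist, \emph{Turbulence, orbit
equivalence, and the classification of nuclear $C^*$-algebras}, J. Reine Angew.
Math. \textbf{688} (2014), 101--146.

\bibitem{Fell} J.~M.~G. Fell, \emph{The structure of algebras of operator
fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{GS} M.~Gerhold and O.~M. Shalit, \emph{On the matrix range of random
matrices}, J. Operator Theory \textbf{85} (2021), 527--545.

\bibitem{Goldbring} I.~Goldbring, \emph{Enforceable operator algebras}, J. Inst.
Math. Jussieu \textbf{20} (2021), 31--63.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of
random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of
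Math. (2) \textbf{162} (2005), 711--775.

\bibitem{Kania} T.~Kania, \emph{Quotient codings and the descriptive complexity
of algebraic and analytic structures}, arXiv:2604.15843.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Grad.
Texts in Math. 156, Springer, 1995.

\bibitem{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and
quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85.

\bibitem{Loring} T.~A. Loring, \emph{Lifting solutions to perturbing problems in
$C^*$-algebras}, Fields Inst. Monogr. 8, Amer. Math. Soc., 1997.

\bibitem{Rieffel} M.~A. Rieffel, \emph{Dimension and stable rank in the
$K$-theory of $C^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983),
301--333.

\bibitem{Voiculescu} D.~Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras
and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem{Winter} W.~Winter, \emph{Covering dimension for nuclear $C^*$-algebras
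II}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4143--4167.

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of
$C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
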